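\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\title[Stable solutions of quasilinear Neumann problems]{Rigidity and its failure\\ for stable solutions of quasilinear\\ Neumann problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the stable Lipschitz solutions of the Neumann problem for $\dive(DF(\nabla u))+f(u)=0$ in an arbitrary bounded convex domain, when $F$ is of Finsler type. The operator may be singular or degenerate. Nonconstant stable solutions consist of planar fronts in cylindrical parts of the domain, and we determine exactly when they exist. This sharpens a theorem of Dipierro, Pinamonti and Valdinoci.

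We then show that the theorem of Casten--Holland and Matano is false for general smooth, uniformly elliptic integrands~$F$, in every dimension $n\ge2$. Among uniformly elliptic integrands, those of Finsler type are the only ones for which it holds with all log-concave weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of a variational problem is called stable when the second variation of the energy is nonnegative at it. A basic result on such solutions, due to Casten and Holland~\cite{CH} and to Matano~\cite{Mat}, says that the Neumann problem for $\Delta u+f(u)=0$ in a bounded convex domain has no stable solutions other than constants, whatever $f$ is.

Dipierro, Pinamonti and Valdinoci \cite[Theorem~1.5]{DPV} extended this to the operators $\dive(a(|\nabla u|)\nabla u)$. They assume that $u\in C^2(\overline\Omega)$ and that $\partial\Omega$ is smooth with positive principal curvatures. They ask whether the regularity of $u$ can be lowered, and they call for a full description of the stable solutions of general quasilinear equations and of the role of the domain.

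This paper addresses these questions for Neumann data in convex domains. We give a complete classification for a class of operators containing theirs, with no smoothness or curvature assumption. We also disprove the natural general statement, namely rigidity for all autonomous elliptic integrands, and we identify the structure on which rigidity depends.
\medskip

Our setting is as follows. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain and let $f\in C^1(\R)$. We consider
\begin{equation}\label{eq}
\left\{\begin{array}{rl}
\dive\big(DF(\nabla u)\big)-\la\nabla\Psi,DF(\nabla u)\ra+f(u)=0&\text{in }\Omega,\\
\la DF(\nabla u),\nu\ra=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outer normal and $\Psi\in C^\infty(\R^n)$ is convex. The main case is $\Psi=0$. We write $d\mu:=e^{-\Psi}dx$. We always assume that $F\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$, that $F(0)=0$ and $DF(0)=0$, and that $A(\xi):=D^2F(\xi)$ is positive definite for $\xi\ne0$. We call $F$ \emph{uniformly elliptic} if $C^{-1}I\le A(\xi)\le CI$ for some $C$ and all $\xi\ne0$.

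We say that $F$ is \emph{of Finsler type} if its level sets are dilates of one another. Equivalently,
\[
F(\xi)=B(H(\xi)),
\]
where $H$ is positively $1$-homogeneous and, away from the origin, positive and $C^2$ with $D^2(H^2)>0$, while $b:=B'\in C^0([0,\infty))\cap C^1((0,\infty))$ satisfies $b(0)=0$ and $b'>0$. In this case
\begin{equation}\label{A}
A=b'(H)\,DH\otimes DH+b(H)\,D^2H,
\end{equation}
and $D^2H(\xi)\ge0$ has kernel $\R\xi$. We set
\[
\Lambda(t):=tb(t)-B(t)=\int_0^t\tau b'(\tau)\,d\tau .
\]
The function $H$ need not be even, and no bound on $tb'(t)/b(t)$ is imposed. The operators of~\cite{DPV} correspond to $H(\xi)=|\xi|$ and $b(t)=ta(t)$.

\begin{defi}
A weak solution of~\eqref{eq} is a Lipschitz function $u$ on $\Omega$ such that, for all Lipschitz $\phi$,
\begin{equation}\label{weak}
\int_\Omega\la DF(\nabla u),\nabla\phi\ra\,d\mu=\int_\Omega f(u)\phi\,d\mu .
\end{equation}
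\end{defi}

For most operators, boundedness is enough.

\begin{prop}\label{lip}
Let $F$ be of Finsler type with $\Lambda$ unbounded, and let $\Psi=0$. Let $u\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$, with $\la DF(\nabla u),\nabla u\ra\in L^1(\Omega)$, satisfy~\eqref{weak} for all Lipschitz $\phi$ and for $\phi=u$. Then $u$ is Lipschitz.
\end{prop}

This applies to bounded $W^{1,p}$ solutions for the $p$-Laplacian, $1<p<\infty$, where the conclusion is known~\cite{CM}.

\begin{defi}\label{stable}
Let $u$ be a weak solution and $U:=\{\nabla u\ne0\}$. A function $\phi\in W^{1,2}(\Omega)$ is admissible if $\nabla\phi=0$ a.e.\ in $\{|\nabla u|<\delta\}$ for some $\delta>0$. The solution is stable if, for all admissible $\phi$,
\begin{equation}\label{Q}
Q(\phi):=\int_U\la A(\nabla u)\nabla\phi,\nabla\phi\ra\,d\mu-\int_\Omega f'(u)\phi^2\,d\mu\ge0 .
\end{equation}
\end{defi}

This makes sense however singular $A$ is at the origin. If $A$ is bounded near the origin, the stability condition of~\cite{DPV}, which uses all $\phi\in C^1(\overline\Omega)$, implies ours by density.
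\medskip

Our first result is a geometric Poincar\'e inequality for weak solutions. For $F$ of Finsler type we put $w:=H(\nabla u)$ and, in $U$,
\begin{equation}\label{K}
\begin{split}
X&:=DH(\nabla u),\\
K&:=\tr\big(D^2H(\nabla u)\,D^2u\,A(\nabla u)\,D^2u\big)+b(w)\la D^2\Psi\,X,X\ra .
\end{split}
\end{equation}
Both terms of $K$ are nonnegative.

\begin{teo}\label{poincare}
Let $F$ be of Finsler type and let $u$ be a stable weak solution of~\eqref{eq}. Then $u\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(U)$ and, for all Lipschitz $\phi$,
\begin{equation}\label{P}
\int_U wK\phi^2\,d\mu\le\int_U w^2\la A(\nabla u)\nabla\phi,\nabla\phi\ra\,d\mu .
\end{equation}
Moreover,
\begin{equation}\label{zero}
\int_\Omega f'(u)\,w\,d\mu=0 .
\end{equation}
\end{teo}

For $H(\xi)=|\xi|$ and $\Psi=0$, formula~\eqref{P} is the Neumann case of \cite[Theorem~1.3]{DPV} without its nonnegative boundary term. Inequalities of this kind go back to Sternberg and Zumbrun~\cite{SZ}, and were applied to quasilinear equations in~\cite{FSV}. An anisotropic version for compactly supported $\phi$ was recently obtained by Sciunzi and Vuono~\cite{SV}.
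\medskip

We turn to the classification. Given $e$ with $H(e)=1$, let $z:=DH(e)$, so that $\la z,e\ra=1$. A nonempty set $S=\Omega\cap\{\alpha<\la x,e\ra<\beta\}$ is a \emph{cylindrical slab} of $\Omega$ if
\[
S=\{y+sz:\ y\in\omega,\ \alpha<s<\beta\}\qquad\text{for some }\omega\subset e^\perp .
\]
For the Euclidean norm this means that $S$ is a right cylinder. We say that $u$ is a \emph{front} in $S$ if $u=\gamma(\la x,e\ra)$ there, with $\gamma\in C^1([\alpha,\beta])$ and
\[
\gamma'>0\ \text{ in }(\alpha,\beta),\qquad \gamma'=f(\gamma)=0\ \text{ at $\alpha$ and at $\beta$}.
\]

\begin{teo}\label{main1}
Let $\Omega$ be any bounded convex domain, let $F$ be of Finsler type and let $\Psi=0$. A nonconstant weak solution $u$ of~\eqref{eq} is stable if and only if every connected component of $\{\nabla u\neq0\}$ is a cylindrical slab in which $u$ is a front. In that case~\eqref{Q} holds for all $\phi\in W^{1,2}(\Omega)$.
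\end{teo}

\begin{cor}\label{criterion}
Let $\Omega$, $F$ and $\Psi$ be as in Theorem~\ref{main1}. Problem~\eqref{eq} has a nonconstant stable weak solution for some $f\in C^1(\R)$ if and only if $\Omega$ has a cylindrical slab and
\begin{equation}\label{int}
\int_{0^+}\frac{dt}{\Lambda^{-1}(t^2)}<\infty .
\end{equation}
\end{cor}

Let us compare this with \cite[Theorem~1.5]{DPV}.
\begin{itemize}
\item If $\Omega$ has no cylindrical slab, for instance if it is strictly convex or a simplex, stable weak solutions are constant for every $F$ of Finsler type.
\item For the mean curvature operator, and for the $p$-Laplacian with $1<p\le2$, the integral in~\eqref{int} diverges. Hence rigidity holds in all bounded convex domains. The range $p<2$ is not covered by~\cite{DPV}, where $a$ must be continuous at $0$ as soon as $u$ has a critical point.
\item For $p>2$ the integral converges, so convexity alone is not enough. If $2<p<4$ the solutions that we construct are even in $C^2(\overline\Omega)$.
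\end{itemize}
Solutions with plateaus are well known for degenerate equations, see \cite[Section~7]{FSV} and~\cite{Tak}, and~\eqref{int} is familiar from the compact support principle~\cite{PS}. The point of Theorem~\ref{main1} is that planar fronts are the only exceptions to rigidity.
\medskip

It is natural to expect that rigidity holds for every smooth, uniformly elliptic~$F$. It does not.

\begin{teo}\label{main2}
For every $n\ge2$ there exist odd functions $b_1,\dots,b_n\in C^\infty(\R)$ with $C^{-1}\le b_i'\le C$ for some $C>0$, a function $f\in C_c^\infty(\R)$, and a smooth bounded convex domain $\Omega\subset\R^n$ with positive principal curvatures, such that
\begin{equation}\label{sep}
\sum_{i=1}^n\partial_i\big(b_i(\partial_iu)\big)+f(u)=0\ \text{ in }\Omega,\qquad
\sum_{i=1}^nb_i(\partial_iu)\,\nu_i=0\ \text{ on }\partial\Omega
\end{equation}
has a nonconstant solution $u\in C^\infty(\overline\Omega)$ which is a local minimizer of the energy, and hence is stable.
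\end{teo}

Once weights are allowed, the operators for which rigidity holds can be determined exactly.

\begin{teo}\label{main3}
For a uniformly elliptic $F$, the following are equivalent.
\begin{itemize}
\item[(i)] $F$ is of Finsler type.
\item[(ii)] For every bounded convex $\Omega$, every convex $\Psi$ and every $f$, all stable weak solutions of~\eqref{eq} are constant.
\end{itemize}
If {\rm(i)} fails, then {\rm(ii)} fails with a linear $\Psi$ of arbitrarily small slope, in a smooth domain with positive principal curvatures.
\end{teo}

The weight can be traded for extra dimensions. This gives a statement about unweighted problems.

\begin{cor}\label{laplace}
Let $b\in C^1(\R)$ be odd, with $C^{-1}\le b'\le C$, and not linear. For every sufficiently large $n$, problem~\eqref{sep} with $b_1=\dots=b_n=b$ has a nonconstant stable weak solution for some $f$ and some bounded convex $\Omega\subset\R^n$.
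\end{cor}

Among the works that followed~\cite{DPV}, the closest is that of Ciraolo, Corso and Roncoroni~\cite{CCR}. They prove that positive bounded weak solutions for the Finsler $p$-Laplacian in convex domains are constant, without stability, but for $1<p<n$ and $f(t)/t^{p^*-1}$ nonincreasing. Semilinear refinements of~\cite{CH,Mat} are in~\cite{Nor,CCM}. Cabr\'e, C\'onsul and Kurzke~\cite{CCK} found nonconstant stable solutions in convex domains when the reaction acts on the boundary. We know of no earlier example for an autonomous uniformly elliptic scalar equation with zero flux. We do not treat Robin data or unbounded solutions, and we do not characterize the rigid integrands when $n$ is fixed and $\Psi=0$.
\medskip

Section~\ref{s2} proves Proposition~\ref{lip} and Theorem~\ref{poincare}. Section~\ref{s3} contains the classification, and Sections~\ref{s4} and~\ref{s5} the counterexamples.

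\section{A Poincar\'e inequality for weak solutions: proofs of Proposition~\ref{lip} and Theorem~\ref{poincare}}\label{s2}

Besides Schauder theory, we use two regularity results.
\begin{itemize}
\item[(R1)] If $F$ is uniformly elliptic and the domain is smooth and bounded, then bounded $W^{1,2}$ solutions of $\dive(e^{-\Psi}DF(\nabla v))\in L^\infty$ with zero conormal data are $C^{1,\alpha}$ up to the boundary \cite[Theorem~2]{Lie}.
\item[(R2)] If $v$ is Lipschitz and $\dive(DF(\nabla v))\in L^\infty(\Omega)$, then $\zeta(\nabla v)$ is continuous in $\Omega$ for every continuous $\zeta$ vanishing near the origin. This is \cite[Theorem~1.1]{CF}, with a small ball as degeneracy set.
\end{itemize}
By (R2), the gradient of a weak solution is a uniform limit of continuous maps. So every weak solution is in $C^1(\Omega)$.

In this section $F$ is of Finsler type, and $u$ is either a weak solution or as in Proposition~\ref{lip}. As in~\cite{CM,CCR}, we freeze the right-hand side and regularize the problem. Extend $g:=f(u)+u$ to $\R^n$ so that $|g|\le m$ for some $m>0$, and so that $g$ is Lipschitz if $u$ is. Let $g_k$ be mollifications of~$g$. Choose
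\begin{itemize}
\item smooth convex domains $\Omega_k\supset\Omega$ with positive principal curvatures, converging to $\Omega$ in the Hausdorff distance;
\item positively $1$-homogeneous $H_k\in C^\infty(\R^n\setminus\{0\})$ with $D^2(H_k^2)>0$, converging to $H$ in $C^2_{\rm loc}(\R^n\setminus\{0\})$;
\item smooth $b_k$ with $b_k(0)=0$ and $b_k'>0$, with $b_k'$ constant near $0$ and near $\infty$, converging to $b$ in $C^1_{\rm loc}((0,\infty))$.
\end{itemize}
Each corresponding $F_k$ is uniformly elliptic, and $DF_k\to DF$ locally uniformly in $\R^n$. Let $u_k$ minimize
\[
\int_{\Omega_k}\Big(F_k(\nabla v)+\frac{v^2}2-g_kv\Big)\,d\mu\qquad\text{over }v\in W^{1,2}(\Omega_k).
\]
By truncation, $|u_k|\le m$. By (R1), $u_k\in C^1(\overline{\Omega_k})$, and $u_k$ is smooth in the relatively open subset $\{\nabla u_k\ne0\}$ of $\overline{\Omega_k}$. With $V_k:=DF_k(\nabla u_k)$ and $\dive_\Psi Y:=\dive Y-\la\nabla\Psi,Y\ra$, we have
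\begin{equation}\label{approx}
\dive_\Psi V_k=u_k-g_k\ \text{ in }\Omega_k,\qquad\la V_k,\nu\ra=0\ \text{ on }\partial\Omega_k .
\end{equation}

\begin{lem}\label{conv}
If $\sup_k\|\nabla u_k\|_\infty<\infty$, then $\nabla u_k\to\nabla u$ a.e.\ in $\Omega$ along a subsequence.
\end{lem}

\begin{proof}
Extend $u$ to a bounded function in $W^{1,1}(\R^n)$. Test~\eqref{approx} and~\eqref{weak} with $u_k-u$ and subtract. The integrals over $\Omega_k\setminus\Omega$, and those containing $g_k-g$ or $(DF_k-DF)(\nabla u_k)$, tend to zero. Thus
\[
\int_\Omega\Big(\la DF(\nabla u_k)-DF(\nabla u),\nabla u_k-\nabla u\ra+(u_k-u)^2\Big)\,d\mu\to0 .
\]
The claim follows since $DF$ is continuous and strictly monotone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lip}]
We use a two-point maximum principle, in the manner of~\cite{AC}. Fix $M$ with $\Lambda(M)-\Lambda(1)>6m^2$. Define $\omega$ on $[0,r_k]$ by
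\[
\omega(0)=0,\qquad b_k(\omega'(r))=b_k(M)-3mr,\qquad\omega'(r_k)=1 .
\]
For large $k$ we have $\omega(r_k)=\frac1{3m}\int_1^Mtb_k'(t)\,dt>2m$. Let $H_k^\circ(x):=\max_{H_k(\xi)=1}\la x,\xi\ra$. We claim that
\[
u_k(x)-u_k(y)-\omega(H_k^\circ(x-y))\le0\qquad\text{for }x,y\in\overline{\Omega_k}\text{ with }H_k^\circ(x-y)\le r_k .
\]
If not, the left-hand side has a positive maximum at some $(x,y)$, and $r:=H_k^\circ(x-y)$ lies in $(0,r_k)$. Put $z:=(x-y)/r$ and $\xi:=\omega'(r)DH_k^\circ(z)$. By duality, $H_k(\xi)=\omega'(r)$ and $DH_k(\xi)=z$.

If $x\in\partial\Omega_k$, then $\nabla u_k(x)=\xi+\lambda\nu$ with $\lambda\ge0$. The monotonicity of $DF_k$ and the strict convexity of $\Omega_k$ give
\[
0=\la DF_k(\xi+\lambda\nu),\nu\ra\ge b_k(\omega'(r))\la z,\nu\ra>0,
\]
which is absurd. If $y\in\partial\Omega_k$, then $\nabla u_k(y)=\xi-\lambda\nu$ and $\la z,\nu\ra<0$, which is absurd in the same way.

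So both points are interior and $\nabla u_k(x)=\nabla u_k(y)=\xi\ne0$. Let $N:=D^2u_k(x)-D^2u_k(y)$. Translating both points gives $N\le0$. Moving each one separately along $z$ gives $\la Nz,z\ra\le2\omega''(r)$. By~\eqref{approx} and~\eqref{A},
\[
-4m\le\tr\big(D^2F_k(\xi)N\big)\le2b_k'(\omega'(r))\,\omega''(r)=-6m .
\]
This contradiction proves the claim. Hence $H_k(\nabla u_k)\le M$, and Lemma~\ref{conv} gives $H(\nabla u)\le M$.
\end{proof}

{F}rom now on $u$ is Lipschitz. We denote by $w_k$, $X_k$, $K_k$ the quantities $w$, $X$, $K$ associated with $u_k$ and $F_k$, and we let $A_k:=D^2F_k(\nabla u_k)$. The boundary computation in the next lemma is the Finsler form of the one in~\cite{CH}; compare~\cite{WX}.

\begin{lem}\label{kato}
If $\eta\ge0$ is Lipschitz on $\overline{\Omega_k}$ and supported in $\{\nabla u_k\ne0\}$, then
\begin{equation}\label{katoeq}
\int_{\Omega_k}\big(\la A_k\nabla w_k,\nabla\eta\ra+K_k\eta\big)\,d\mu\le\int_{\Omega_k}\big(\la X_k,\nabla g_k\ra-w_k\big)\eta\,d\mu .
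\end{equation}
\end{lem}

\begin{proof}
We work in $\{\nabla u_k\neq0\}$ and drop the index $k$. Since $\nabla w=D^2u\,X$, we have $A\nabla w=\sum_iX_i\partial_iV$. Also $\dive_\Psi\partial_iV=\partial_i\dive_\Psi V+\la\nabla\partial_i\Psi,V\ra$. Using $V=b(w)X$, $\la X,\nabla u\ra=w$ and~\eqref{approx}, we find
\[
\dive_\Psi(A\nabla w)=K+w-\la X,\nabla g\ra .
\]
On the boundary $X$ is tangent, because it is parallel to $V$. We may therefore differentiate $\la V,\nu\ra=0$ along $X$, and by convexity
\[
\la A\nabla w,\nu\ra=\la\partial_XV,\nu\ra=-b(w)\la X,\partial_X\nu\ra\le0 .
\]
An integration by parts gives~\eqref{katoeq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poincare}]
Let $M>\sup_k\|H_k(\nabla g_k)\|_\infty$. Since $\la X_k,\nabla g_k\ra\le H_k(\nabla g_k)$, the choice $\eta=(w_k-M)^+$ in~\eqref{katoeq} gives $w_k\le M$. By Lemma~\ref{conv} we may assume that $\nabla u_k\to\nabla u$ a.e.\ in $\Omega$.

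For $\delta>0$ put $w_{k,\delta}:=(w_k-\delta)^+$ and $w_\delta:=(w-\delta)^+$. Extend $\phi$ to a Lipschitz function on $\R^n$ and take $\eta=w_{k,\delta}\phi^2$. This gives
\begin{equation}\label{pk}
\begin{split}
&\int_{\Omega_k}\Big(\la A_k\nabla(w_{k,\delta}\phi),\nabla(w_{k,\delta}\phi)\ra+w_{k,\delta}K_k\phi^2\Big)\,d\mu\\
&\qquad\le\int_{\Omega_k}\Big(w_{k,\delta}^2\la A_k\nabla\phi,\nabla\phi\ra+\big(\la X_k,\nabla g_k\ra-w_k\big)w_{k,\delta}\phi^2\Big)\,d\mu .
\end{split}
\end{equation}
Where $w_k>2\delta$ we have $w_{k,\delta}\ge w_k/2$ and
\[
\la A_k\nabla w_k,\nabla w_k\ra+w_kK_k\ge\tfrac12\tr\big(D^2(H_k^2)\,D^2u_k\,A_k\,D^2u_k\big)\ge c_\delta|D^2u_k|^2,
\]
with $c_\delta>0$ independent of $k$. Hence~\eqref{pk} with $\phi=1$ bounds $D^2u_k$ in $L^2(\{w_k>2\delta\})$, for every $\delta$.

Fix $\delta$, and a smooth $\zeta\ge0$ that vanishes near $0$ and equals $1$ on $\{H\ge\delta/2\}$. By the previous bound,
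\[
\zeta(\nabla u_k)\nabla u_k\rightharpoonup\zeta(\nabla u)\nabla u\quad\text{and}\quad w_{k,\delta}\rightharpoonup w_\delta\qquad\text{in }W^{1,2}(\Omega).
\]
In particular $u\in W^{2,2}_{\rm loc}(U)$, and $w_\delta\phi$ is admissible.

Restrict the left-hand side of~\eqref{pk} to $\Omega$. The term with $D^2\Psi$ converges by dominated convergence. The other two terms are nonnegative quadratic forms in $\nabla(w_{k,\delta}\phi)$ and in $D(\zeta(\nabla u_k)\nabla u_k)$. Their coefficients converge boundedly a.e., once $A_k$ is replaced by $\zeta(\nabla u_k)A_k$, which changes nothing for large $k$. So these terms are lower semicontinuous. On the right-hand side we use dominated convergence and $\la X,\nabla g\ra-w=f'(u)w$. Since $ww_\delta=w_\delta^2+\delta w_\delta$, we obtain
\begin{equation}\label{pdelta}
\begin{split}
&Q(w_\delta\phi)+\int_Uw_\delta K\phi^2\,d\mu\\
&\qquad\le\int_Uw_\delta^2\la A(\nabla u)\nabla\phi,\nabla\phi\ra\,d\mu+\delta\int_\Omega f'(u)w_\delta\phi^2\,d\mu .
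\end{split}
\end{equation}
Stability and monotone convergence as $\delta\to0$ give~\eqref{P}.

Finally, \eqref{pdelta} with $\phi=1$ gives $Q(w_\delta)\le C\delta$. The form $Q$ is nonnegative on the vector space of admissible functions, which contains the constants. By the Cauchy--Schwarz inequality,
\[
\Big(\int_\Omega f'(u)w_\delta\,d\mu\Big)^2\le Q(1)\,Q(w_\delta)\to0,
\]
and~\eqref{zero} follows.
\end{proof}

\section{Proofs of Theorem~\ref{main1} and Corollary~\ref{criterion}}\label{s3}

We prove the necessity part with a weight, since it is needed again in Section~\ref{s5}.

\begin{lem}\label{necessity}
Let $F$ be of Finsler type and let $u$ be a stable weak solution of~\eqref{eq}. Then each component $S$ of $U$ is a cylindrical slab in which $u$ is a front. The function $\la\nabla\Psi,z\ra$ equals a constant $\kappa$ in $S$, and
\begin{equation}\label{ode}
(b(\gamma'))'-\kappa\,b(\gamma')+f(\gamma)=0\qquad\text{in }(\alpha,\beta).
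\end{equation}
\end{lem}

\begin{proof}
By~\eqref{P} with $\phi=1$, both terms of $K$ vanish a.e.\ in $U$. The first gives $D^2H(\nabla u)D^2u=0$, so the columns of $D^2u$ are parallel to $\nabla u$. Hence $\nabla u/w$ has zero gradient, and equals a constant vector $e$ in $S$, with $H(e)=1$. Put $z:=DH(e)$ and $s:=\la x,e\ra$. The second term gives $D^2\Psi\,z=0$, so $\la\nabla\Psi,z\ra$ is a constant $\kappa$ in $S$.

Near any point where $\nabla u$ is a positive multiple of $e$, the function $u$ depends only on $s$. Let $x_0\in S$, and consider the convex section $\Omega\cap\{s=\la x_0,e\ra\}$. Its subset where $(u,\nabla u)=(u(x_0),\nabla u(x_0))$ is therefore both relatively open and closed, so it is the whole section. It follows that $S=\Omega\cap\{\alpha<s<\beta\}$, where $(\alpha,\beta)$ is the range of $s$ on $S$, and that $u=\gamma(s)$ in $S$ with $\gamma'=w>0$.

In $S$ we have $DF(\nabla u)=b(\gamma')z$, so the equation reduces to~\eqref{ode}. Thus $v:=e^{-\kappa s}b(\gamma')$ satisfies $v'=-e^{-\kappa s}f(\gamma)$. As $\gamma'$ is bounded, both $v$ and $\gamma$ belong to $C^1([\alpha,\beta])$. Integrating~\eqref{weak} by parts, with $\phi$ supported in $\{\alpha<s<\beta\}$, we get $\la z,\nu\ra=0$ a.e.\ on $\partial\Omega\cap\{\alpha<s<\beta\}$. This says that $\partial_z\mathbf 1_\Omega=0$ in $\{\alpha<s<\beta\}$, so $S$ is a cylindrical slab.

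If the hyperplane $\{s=\alpha\}$ meets $\Omega$, then $\gamma'(\alpha)=0$, because $\nabla u=0$ on $\Omega\cap\partial S$. Otherwise the base of $S$ is a flat part of $\partial\Omega$ with $\la z,\nu\ra\ne0$, and the boundary condition gives $\gamma'(\alpha)=0$ again. Likewise $\gamma'(\beta)=0$.

So $v$ is positive in $(\alpha,\beta)$ and vanishes at the endpoints. Consequently
\[
f(\gamma(\alpha))\le0\le f(\gamma(\beta))\qquad\text{and}\qquad\int_\alpha^\beta e^{-\kappa s}f(\gamma)\,ds=0 .
\]
For a constant $c_S>0$, an integration by parts now gives
\[
\int_Sf'(u)w\,d\mu=c_S\int_\alpha^\beta e^{-\kappa s}(f(\gamma))'\,ds
=c_S\Big(e^{-\kappa\beta}|f(\gamma(\beta))|+e^{-\kappa\alpha}|f(\gamma(\alpha))|\Big).
\]
By~\eqref{zero}, the sum of these numbers over all components is zero. Hence $f(\gamma(\alpha))=f(\gamma(\beta))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Only sufficiency remains to be proved. A front satisfies~\eqref{ode} with $\kappa=0$, and therefore
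\begin{equation}\label{first}
0<\Lambda(\gamma')=-\int_{\gamma(\alpha)}^{\gamma}f=\int_\gamma^{\gamma(\beta)}f\qquad\text{in }(\alpha,\beta).
\end{equation}
Since $f$ vanishes at the end values $\gamma(\alpha)$ and $\gamma(\beta)$, this forces $f'\le0$ at both.

Let $x\in\Omega\setminus U$, and join $x$ to a point of $U$ by a segment. Along it $u$ is constant up to the infimum of the parameters of the points in $U$. This infimum is a limit of left endpoints of intervals spent in $U$, and at such endpoints $u$ takes an end value of a front. Hence
\begin{equation}\label{outside}
f'(u)\le0\qquad\text{in }\Omega\setminus U .
\end{equation}

Consider now one front, and put $r:=-f(\gamma)/\gamma'$. By~\eqref{ode}, $r'=-f'(\gamma)-r^2/b'(\gamma')$. So every $\psi\in W^{1,2}((\alpha,\beta))$ satisfies
\[
(r\psi^2)'\le b'(\gamma')(\psi')^2-f'(\gamma)\psi^2 .
\]
There is a sequence tending to $\alpha$ along which $r\to0$. Otherwise $\gamma'\le C(\gamma-\gamma(\alpha))$ near $\alpha$, and Gronwall's lemma would contradict $\gamma'>0$. The same holds at $\beta$. Therefore
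\[
\int_\alpha^\beta f'(\gamma)\psi^2\,ds\le\int_\alpha^\beta b'(\gamma')(\psi')^2\,ds .
\]
Given $\phi\in W^{1,2}(\Omega)$, apply this to $\psi(s)=\phi(y+sz)$ and integrate in $y$. By~\eqref{A}, we have $b'(\gamma')(\partial_z\phi)^2\le\la A(\nabla u)\nabla\phi,\nabla\phi\ra$. Summing over the components and using~\eqref{outside}, we obtain $Q(\phi)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
A nonconstant stable solution contains a front. By~\eqref{first}, $\Lambda(\gamma')\le C^2(\gamma-\gamma(\alpha))^2$. Separating variables near $\alpha$ gives~\eqref{int}.

Conversely, let $S$ be a cylindrical slab and assume~\eqref{int}. Fix $0<c<\sup\Lambda$ and put $W(t):=c\sin^2(t/\lambda)$. The integral $\int_0^{\pi\lambda}dt/\Lambda^{-1}(W(t))$ is finite and proportional to $\lambda$, and we choose $\lambda>0$ so that it equals $\beta-\alpha$. Then $\Lambda(\gamma')=W(\gamma)$ has a strictly increasing solution $\gamma:[\alpha,\beta]\to[0,\pi\lambda]$, which we extend by constants. The function $u:=\gamma(\la x,e\ra)$ solves~\eqref{eq} with $f:=-W'$, since its flux $b(\gamma')z$ is tangent to the lateral boundary of $S$ and vanishes outside the slab. It is stable by Theorem~\ref{main1}.
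\end{proof}

For the $p$-Laplacian this profile satisfies $|\gamma''|\le CW(\gamma)^{(4-p)/(2p)}$. This gives the $C^2$ regularity for $2<p<4$ mentioned in the introduction.

\section{Proof of Theorem~\ref{main2}}\label{s4}

Following the approach of Kohn and Sternberg~\cite{KS}, we obtain stable solutions from an energy barrier. Let $D$ be a bounded convex domain and $\rho>0$. For $u\in W^{1,2}(D)$ set
\[
E(u):=\int_D\big(F(\nabla u)+W(u)\big)\,d\mu,\qquad d(u):=\int_DP(x,u)\,dx .
\]
Here $W\in C^\infty(\R)$, and $P(x,t)$ is bounded, measurable in $x$ and uniformly Lipschitz in $t$. For some $R$, both are assumed independent of $t$ on $(-\infty,-R]$ and on $[R,\infty)$. Let $\mathcal B$ consist of the functions with $d(u)=\rho$ and of the constants with $d(u)\le\rho$.

\begin{lem}\label{trap}
Let $F$ be uniformly elliptic, and suppose that a Lipschitz function $v$ satisfies
\begin{equation}\label{barrier}
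d(v)<\rho\qquad\text{and}\qquad E(v)<\inf_{\mathcal B}E .
\end{equation}
Then, in some smooth convex domain $\Omega$ with positive principal curvatures, problem~\eqref{eq} with $f=-W'$ has a nonconstant stable weak solution, which is an $L^1$-local minimizer of the energy.
\end{lem}

\begin{proof}
Extend $v$ to a Lipschitz function on $\R^n$. Take such a domain $\Omega\supset D$ with $\mu(\Omega\setminus D)$ small. Since $F\ge0$ and $W$ is bounded, \eqref{barrier} remains true when $E$ is computed on $\Omega$ and $d$ is still computed on $D$. By truncation at $\pm R$ and the direct method, $E$ has a bounded minimizer $u$ in $\{d\le\rho\}$. By~\eqref{barrier}, $u$ is not constant and $d(u)<\rho$. So $u$ is an $L^1$-local minimizer, and it is Lipschitz by (R1). For admissible $\phi$, dominated convergence shows that $Q(\phi)$ is the second derivative of $E(u+t\phi)$ at $t=0$. Hence $Q(\phi)\ge0$.
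\end{proof}

In the rest of this section $\Psi=0$. The core of the construction is a planar limit problem with an explicit strict local minimizer. Put
\[
T:=\{x\in\R^2:\ x_1<x_2<2x_1,\ x_1<3\},\qquad N:=\tfrac65,\qquad\rho:=10^{-4}.
\]
Let $W_\infty(t):=13+12t^2$ for $0\le t<N$, and $W_\infty(N):=0$. Let $\mathcal A$ be the set of pairs $(u,\chi)$, with $u\in BV(T)$ and $\chi=\chi(x_1)$ measurable, such that
\[
0\le u\le N,\qquad\|\partial_1u\|_{L^\infty(T)}\le1,\qquad0\le\chi\le1,\qquad\chi u=0\ \text{ a.e.}
\]
On $\mathcal A$ we consider
\[
E_\infty(u,\chi):=5|D_2u|(T)+\int_T\big(W_\infty(u)-31\chi\big)\,dx .
\]
Our candidate is
\[
\chi_*:=\mathbf 1_{\{x_1<1\}},\qquad u_*:=\begin{cases}(x_1-1)^+&\text{if }x_2<2,\\ N&\text{if }x_2>2.\end{cases}
\]
It has a vertical interface and a horizontal one, which meet on $\partial T$. Its energy is $\frac72+\frac{13}2+1-9=2$.

\begin{lem}\label{limit}
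If $(u,\chi)\in\mathcal A$ and $0<\|u-u_*\|_{L^1(T)}+\|\chi-\chi_*\|_{L^1(T)}\le\rho$, then $E_\infty(u,\chi)>2$.
\end{lem}

\begin{proof}
Let $l$ be the essential supremum of $\{t\in(0,3):\chi(t)>0\}$. Since $\|\chi-\chi_*\|_{L^1}\le\rho$, we have $l\ge0.95$. For a.e.\ $t$ with $\chi(t)>0$, the function $u$ vanishes on $T\cap\{x_1=t\}$. The bound on $\partial_1u$ then gives
\begin{equation}\label{cone}
u\le|x_1-l|\qquad\text{a.e.\ in }T\cap\{l<x_2<2l\}.
\end{equation}
If $l\ge1.05$, then $u_*-u\ge0.03$ on the set $\{l-0.01<x_1<l,\ l<x_2<2x_1\}$, whose area is at least $0.01$. This contradicts the choice of $\rho$. Hence $0.95\le l\le1.05$.

We split $T$ into
\[
T_1:=T\cap\{x_1<l\},\qquad T_2:=\{l<x_1<x_2<2l\},\qquad T_3:=T\cap\{x_2>2l\}.
\]
Let $\Gamma:=(l,2l)\times\{2l\}$ be the common side of $T_2$ and $T_3$. Note that $\chi=0$ in $T_2\cup T_3$.

\smallskip
\emph{The region $T_1$.} Since $u=0$ where $\chi>0$, we have $W_\infty(u)-31\chi\ge-18$, with equality only if $\chi=1$. Therefore
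\begin{equation}\label{T1}
\int_{T_1}\big(W_\infty(u)-31\chi\big)\,dx\ge-9l^2 .
\end{equation}

\emph{The region $T_2$.} Put $\tau:=x_1-l$ and $\psi:=\tau-u$. Then $\partial_1\psi\ge0$, and~\eqref{cone} gives $\psi\ge0$ and $u\le l<N$. Consider the vector field
\[
V:=\big(5-4(l+2\tau)(l-\tau),\ 5-4(l+2\tau)(2l-x_2)\big).
\]
It satisfies $\dive V=24\tau$, it is tangent to the side $\{x_1=x_2\}$, and $V_2=5$ on $\Gamma$. Moreover $0\le V_1\le V_2\le5$ in $T_2$, because $4(l+2\tau)(l-\tau)\le\frac92l^2<5$. In the Gauss--Green formula for $\psi V$, the term $-\int V_1\partial_1\psi$ and the contribution of the side $\{x_1=l\}$ are nonpositive. Hence
\[
\int_{T_2}24\tau\psi\,dx\le5|D_2u|(T_2)+5\int_\Gamma\psi .
\]
Now $12u^2=12\tau^2-24\tau\psi+12\psi^2$ and $\int_{T_2}12\tau^2\,dx=l^4$. Thus
\begin{equation}\label{T2}
5|D_2u|(T_2)+\int_{T_2}W_\infty(u)\,dx\ge l^4+\frac{13}2l^2-5\int_\Gamma\psi+12\int_{T_2}\psi^2\,dx .
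\end{equation}

\emph{The region $T_3$.} Put $\eta:=N-u$ and
\[
Y:=\frac{5\,(3-x_2)^+}{3-2l}\Big(\frac{x_1}{x_2},1\Big).
\]
The normal component of $Y$ vanishes on $\partial T_3\setminus\Gamma$, and $Y_2=5$ on $\Gamma$. In $T_3$ we have $|Y_1|,|Y_2|\le5$ and $|\dive Y|\le6$. Since $\partial_1\eta=0$ a.e.\ in $\{\eta=0\}$, the Gauss--Green formula gives
\[
5\int_\Gamma\eta\le5|D_2u|(T_3)+(5+6N)\,|T_3\cap\{u<N\}| .
\]
As $5+6N=13-\frac45$, we get
\begin{equation}\label{T3}
5|D_2u|(T_3)+\int_{T_3}W_\infty(u)\,dx\ge5\int_\Gamma\eta+\frac45\,|T_3\cap\{u<N\}| .
\end{equation}

\emph{The segment $\Gamma$.} The traces of $u$ from above and below are $N-\eta$ and $\tau-\psi$. So
\begin{equation}\label{G}
5|D_2u|(\Gamma)\ge6l-\frac52l^2-5\int_\Gamma\eta+5\int_\Gamma\psi .
\end{equation}

Adding \eqref{T1}--\eqref{G}, we find
\[
E_\infty(u,\chi)\ge l^4-5l^2+6l=2+(l-1)^2(l^2+2l-2)\ge2 .
\]
Equality throughout forces $l=1$, $\chi=1$ in $T_1$, $\psi=0$ in $T_2$ and $u=N$ in $T_3$. This means $(u,\chi)=(u_*,\chi_*)$, which is excluded.
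\end{proof}

We now approximate $E_\infty$ on $D:=T\times(0,1)^{n-2}$. The variable $\chi$ will record a well of the potential situated just below the level~$0$. Let
\[
\bar t:=\min\{t^+,N\},\qquad\theta_k(t):=\min\{1,k^2(-t)^+\},
\]
and define
\begin{align*}
F_k(\xi)&:=k(|\xi_1|-1)^++5|\xi_2|+k^{-2}\xi_2^2+k\sum_{j\ge3}\xi_j^2,\\
W_k(t)&:=\min\{13+12\bar t^{\,2},\,k(N-\bar t)\}-31\theta_k(t)+k^8\theta_k(t)^2(1-\theta_k(t))^2,\\
E_k(u)&:=\int_D\big(F_k(\nabla u)+W_k(u)\big)\,dx,\\
d_k(u)&:=\int_D\big(|\bar u-u_*|+|\theta_k(u)-\chi_*|\big)\,dx .
\end{align*}

\begin{lem}\label{gamma}
There are Lipschitz functions $v_k$ with $d_k(v_k)\to0$ and $E_k(v_k)\to2$. On the other hand,
\[
\liminf_{k\to\infty}\ \inf\{E_k(u):\ u\in W^{1,2}(D),\ d_k(u)=\rho\}>2 .
\]
\end{lem}

\begin{proof}
With $\zeta_k:=\min\{1,k(x_2-2)^+\}$, put
\[
v_k:=\begin{cases}-k^{-2}\min\{1,k^9(1-x_1)\}&\text{if }x_1\le1,\\
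(1-\zeta_k)(x_1-1)+\zeta_kN&\text{if }x_1\ge1 .\end{cases}
\]
This is Lipschitz in $D$, because $x_2<2$ where $x_1=1$. The layer $\{1-k^{-9}<x_1<1\}$ has energy $O(1/k)$. In $\{x_1>1\}$ we have $0\le v_k\le N$ and $|\partial_1v_k|\le1$ for large $k$. Also $5\int_D|\partial_2v_k|\to\frac72$ and $k^{-2}\int_D|\partial_2v_k|^2=O(1/k)$. Outside the layer, $W_k(v_k)\to W_\infty(u_*)-31\chi_*$ boundedly a.e. This proves the first claim.

If the second claim fails, then along a subsequence there are $u_k$ with $d_k(u_k)=\rho$ and $\limsup E_k(u_k)\le2$. Each nonnegative term of the energy is then bounded. So $\bar u_k$ is bounded in $W^{1,1}(D)$, and we may assume that $\bar u_k\to u$ in $L^1$ and a.e. The limit is in $BV$, is independent of $x_3,\dots,x_n$, and satisfies $|\partial_1u|\le1$.

We may also assume that $\chi_k:=\theta_k(u_k)$ converges weakly$^*$ in $L^\infty$ to some $\chi$. {F}rom $\chi_k\bar u_k=0$ we get $\chi u=0$. Since $\chi_k(1-\chi_k)\to0$ in $L^2$, the functions $p_k:=3\chi_k^2-2\chi_k^3$ have the same weak limit $\chi$. For $j\ge2$,
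\[
|\partial_jp_k|\le6k^2\chi_k(1-\chi_k)|\partial_ju_k|\le\frac3k\Big(k^8\chi_k^2(1-\chi_k)^2+k^{-2}|\partial_ju_k|^2\Big),
\]
which tends to zero in $L^1$. Thus $\chi=\chi(x_1)$ and $(u,\chi)\in\mathcal A$.

As $\chi_*$ takes only the values $0$ and $1$, the quantity $|\chi_k-\chi_*|$ is affine in $\chi_k$. Hence $\|u-u_*\|_{L^1(T)}+\|\chi-\chi_*\|_{L^1(T)}=\rho$. Fatou's lemma and the lower semicontinuity of the variation give $E_\infty(u,\chi)\le2$, contradicting Lemma~\ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Every constant $c$ has $d_k(c)\ge N/2>\rho$. By Lemma~\ref{gamma}, we can fix $k$ so that $E_k$, $d_k$ and $v_k$ satisfy~\eqref{barrier}. Write $F_k(\xi)=\sum_iB_i(\xi_i)$, with $B_i$ even and convex and $B_i(0)=0$. For an even mollifier $\varrho_\eps$, set
\[
\tilde B_i(t):=(B_i*\varrho_\eps)(t)-(B_i*\varrho_\eps)(0)+\eps t^2,\qquad W:=W_k*\varrho_\eps .
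\]
Each $\tilde B_i$ is smooth and even, with second derivative between two positive constants. As $\eps\to0$, we have $\tilde B_i\to B_i$ locally uniformly, $\tilde B_i\ge B_i-o(1)$ on $\R$, and $W\to W_k$ uniformly. So~\eqref{barrier} persists for $F:=\sum_i\tilde B_i(\xi_i)$ and $W$ when $\eps$ is small. Lemma~\ref{trap} gives the solution, with $b_i:=\tilde B_i'$. It is smooth up to the boundary by (R1) and Schauder theory.
\end{proof}

\section{Proofs of Theorem~\ref{main3} and Corollary~\ref{laplace}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main3}]
Assume (i). Uniform ellipticity gives $b(t)\ge ct$ with $c>0$. By Lemma~\ref{necessity}, a nonconstant stable solution would contain a front. By~\eqref{ode}, the function $q:=b(\gamma')+\gamma-\gamma(\alpha)$ would then satisfy $q(\alpha)=0$, as well as $q>0$ and $q'\le Cq$ in $(\alpha,\beta)$. This is impossible, so (ii) holds.

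Assume now that (i) fails. We show that an interface costs less per unit area in a thin cylinder than in a wide one, and we use this to trap an interface in a long cone.

\smallskip
\emph{Step 1: two surface tensions.} Let $F^*$ be the Legendre transform of $F$. Then $DF^*=(DF)^{-1}$ is a homeomorphism of $\R^n$ that fixes the origin. Suppose that it maps every ray from the origin into, hence onto, a ray. Then the direction of $DF$ is constant along rays. So $DF$ is everywhere parallel to $DH$, where $H$ is the gauge of $\{F\le1\}$. Hence $F$ is constant on the level sets of $H$, and (i) holds, against our assumption.

After a rotation, there are therefore $0<h_1<h_2$ such that the vectors $\xi^i:=DF^*(h_ie_n)$ do not lie on the same ray. Their last components are positive, so they are linearly independent. We can thus choose vectors $a_1,a_2$ with
\[
a_1+a_2=e_n,\qquad\la a_1,\xi^1\ra<0,\qquad\la a_2,\xi^2\ra<0 .
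\]
Fix a smooth $W_0\ge0$ that vanishes exactly at $0$ and $1$, is constant for large $|t|$, and has $\max_{[0,1]}W_0>F^*(h_2e_n)$. For $t\in[0,1]$ define $h(t)\ge0$ by $F^*(h(t)e_n)=W_0(t)$. Put
\[
\xi(t):=DF^*(h(t)e_n),\qquad\sigma_0:=\int_0^1h\,dt .
\]
Pick $t_i\in(0,1)$ with $h(t_i)=h_i$, and continuous functions $\varrho_i\ge0$ with integral $1$ and small disjoint supports around $t_i$. Let
\[
V:=he_n+2\delta(\varrho_1a_1+\varrho_2a_2)\ \text{ on }[0,1],\qquad V:=0\ \text{ elsewhere}.
\]
By the choice of $a_i$, for small $\delta>0$ we have
\begin{equation}\label{V}
F^*(V)\le W_0,\qquad\int_0^1V\,dt=\sigma_1e_n,\qquad\text{where }\sigma_1:=\sigma_0+2\delta .
\end{equation}

Let $\sigma:=\sigma_0+\delta$. Fix a smooth $G:\R\to[0,1]$ that equals $0$ for $t\le\frac13$ and $1$ for $t\ge\frac23$. Write $x=(y,s)\in\R^{n-1}\times\R$, let $d\mu=e^{-s}dx$, and set
\begin{gather*}
D_\eps:=\{s>0,\ |y|<1-\eps^2s\},\qquad\ell_\eps(u):=\frac{F(\eps\nabla u)+W_0(u)}\eps,\\
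d_\eps(u):=\int_{D_\eps}G(u)\,d\mu,\qquad E_\eps(u):=\int_{D_\eps}\ell_\eps(u)\,d\mu-\sigma d_\eps(u).
\end{gather*}
As $\eps\to0$, the cones $D_\eps$ increase to the half-cylinder $D_0$, and $\mu(D_0)<\infty$.

\smallskip
\emph{Step 2: negative energy near the tip.} We have $F(\xi)+W_0=h\xi_n$ on $[0,1]$, and $\xi_n>0$ in $(0,1)$. Let $\gamma$ solve $\gamma'=\xi_n(\gamma)$ while it goes from a small value $\tau$ to $1-\tau$, and let $\eta:=(\xi_1,\dots,\xi_{n-1})(\gamma)$ on that interval. Continue $\gamma$ affinely to $0$ and to $1$ on two unit intervals, and then by constants. Extend $\eta$ by zero. Then
\[
J:=\int_\R\big(F(\eta,\gamma')+W_0(\gamma)\big)\,dt\to\sigma_0\qquad\text{as }\tau\to0 .
\]
After fixing $\tau$ and mollifying $\eta$, we have $J<\sigma$ with $\eta\in C_c^\infty(\R;\R^{n-1})$.

For $L>0$ put $s_\eps:=\eps^{-2}-L$, $t:=(s-s_\eps)/\eps$ and
\[
v_\eps:=\gamma(t)+\eps^{-1}\la y,\eta(t)\ra .
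\]
In the transition layer $|y|=O(\eps^2)$. There $v_\eps=\gamma+O(\eps)$ and $\eps\nabla v_\eps=(\eta,\gamma')+O(\eps)$. Let $m_\eps$ be $e^{-s_\eps}$ times the area of the section $D_\eps\cap\{s=s_\eps\}$. Then
\[
\lim_{\eps\to0}\frac{E_\eps(v_\eps)}{m_\eps}=J-\sigma\int_0^L\Big(1-\frac rL\Big)^{n-1}e^{-r}\,dr .
\]
Fix $L$ so large that this is negative. Then $E_\eps(v_\eps)<0$ for small $\eps$, and $d_\eps(v_\eps)\to0$.

\smallskip
\emph{Step 3: the barrier.} We claim that, for $\rho>0$ small enough,
\begin{equation}\label{pos}
\liminf_{\eps\to0}\ \inf\{E_\eps(u):\ d_\eps(u)=\rho\}>0 .
\end{equation}
Otherwise, along a sequence, there are $u_\eps$ with $d_\eps(u_\eps)=\rho$ and
\[
\limsup\int_{D_\eps}\ell_\eps(u_\eps)\,d\mu\le\sigma\rho .
\]
As in the theory of phase transitions~\cite{Mod}, we have
\[
|\nabla G(u_\eps)|\le C\sqrt{W_0(u_\eps)}\,|\nabla u_\eps|\le C\ell_\eps(u_\eps),
\]
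and $W_0(u_\eps)\to0$ in $L^1_{\rm loc}(D_0)$. So a subsequence of $u_\eps$ converges a.e.\ to the indicator of a set $S\subset D_0$ with $\mu(S)=\rho$. The perimeter of $S$ in $Z:=D_0\cap\{s<1\}$ is at most $C\rho$. Here and below $C$ is independent of $\rho$. For small $\rho$, the relative isoperimetric inequality gives $|S\cap Z|\le C\rho^{n/(n-1)}$.

Let $\Phi(t):=\int_0^tV$. By~\eqref{V} and Young's inequality,
\[
\ell_\eps(u_\eps)\ge\la V(u_\eps),\nabla u_\eps\ra=\dive\Phi(u_\eps).
\]
Multiply by $\zeta e^{-s}$, with $\zeta\in C^1_c(D_0)$ and $0\le\zeta\le1$, and integrate by parts. Since $\Phi(u_\eps)\to\sigma_1e_n\mathbf 1_S$ boundedly, we get
\[
\sigma\rho\ge\sigma_1\int_S(\zeta-\partial_s\zeta)\,d\mu .
\]
No derivative in $y$ appears, so by approximation we may take $\zeta=\min\{s,1\}$. Thus
\[
\sigma\rho\ge\sigma_1\big(\rho-2|S\cap Z|\big)\ge\sigma_1\rho-C\rho^{n/(n-1)} .
\]
This is false for small $\rho$, because $\sigma_1>\sigma$. So~\eqref{pos} holds, and we fix such a $\rho<\mu(D_0)/2$.

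For small $\eps$, a constant $c$ with $d_\eps(c)\le\rho$ has $G(c)<1$. Then either $G(c)=0$ or $c\in[\frac13,\frac23]$, and in both cases $E_\eps(c)\ge0$. Together with Step~2 and~\eqref{pos}, this gives~\eqref{barrier} for all small $\eps$.

After a dilation by $1/\eps$, the functional $E_\eps$ is a multiple of the energy with integrand $F$, potential $W:=W_0-\eps\sigma G$ and $\Psi:=\eps x_n$. Lemma~\ref{trap} completes the proof.
\end{proof}

The last proof realizes the weight as a limit of marginals of convex bodies. This classical device was applied to Neumann problems in~\cite{dD}.

\begin{proof}[Proof of Corollary~\ref{laplace}]
Let $B(t):=\int_0^tb$ and $F(\xi):=B(\xi_1)+B(\xi_2)$ on $\R^2$. If $F$ were of Finsler type, the direction of $DF$ would be constant along rays. Then $b(ts)b(1)=b(t)b(s)$ for all $s,t>0$. So $b$ would be a power, and hence linear by the bounds on $b'$. Therefore the previous proof applies. It gives $D\subset\R^2$, a linear $\Psi$, and $W$, $\rho$, $v$ satisfying~\eqref{barrier} with $d(u)=\int_DG(u)\,d\mu$.

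Replace $e^{-\Psi}$ by $(1-\Psi/m)^m$, which converges to it uniformly in $D$. Condition~\eqref{barrier} persists for all large $m$. Otherwise a sequence of violating functions, truncated at $\pm R$, would have a weak limit $u\in\mathcal B$ in $W^{1,2}(D)$ with $E(u)\le E(v)$.

Fix such an $m$, let $n:=m+2$, and consider the convex domains
\[
D^\delta:=\{(x,y)\in D\times\R^m:\ |y|<\delta(1-\Psi(x)/m)\}.
\]
On $D^\delta$ take the unweighted integrals of $\sum_{i=1}^nB(\partial_iu)+W(u)$ and of $G(u)$, both divided by the volume of the ball of radius $\delta$ in $\R^m$. On functions of $x$ alone they coincide with the planar functionals with weight $(1-\Psi/m)^m$.

These functionals satisfy~\eqref{barrier} with the same $v$ when $\delta$ is small. Indeed, violating functions $u_\delta$ could be truncated, and $u_\delta(x,\delta y)$ would be bounded in $W^{1,2}(D^1)$, with $y$-gradient tending to zero. A weak limit would depend only on $x$, and by lower semicontinuity it would violate the planar condition. We conclude by Lemma~\ref{trap}.
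\end{proof}

\end{document}
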